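\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\SPP}{\mathsf{GapSPP}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\SZK}{\mathsf{SZK}}
\newcommand{\NISZK}{\mathsf{NISZK}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\coAM}{\mathsf{coAM}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
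\numberwithin{equation}{section}
\begin{document}

\title{A Note on the Lattice Smoothing Parameter Problem:\\
Noninteractive Zero Knowledge via a Squared Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chung, Dadush, Liu and Peikert asked whether approximating the smoothing
parameter of a lattice within a factor $2+o(1)$ is complete for statistical
zero knowledge. We show that already the factor $\sqrt2+o(1)$ admits a
\emph{noninteractive} statistical zero-knowledge proof, so the answer is
negative unless $\SZK=\NISZK$. The best factors known before were $2+o(1)$
with interaction and at least logarithmic without it. Our result also covers
error parameters $\eps\ge1$, a second question of the same authors.
\end{abstract}

\section{Introduction}

In \cite{mr}, Micciancio and Regev introduced the smoothing parameter
$\eta_\eps(\Lambda)$ of a lattice $\Lambda$. It is the least width of Gaussian
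noise that, reduced modulo $\Lambda$, is uniform up to a pointwise relative
error $\eps$. This quantity governs the standard worst-case to average-case
reductions and sampling algorithms of lattice cryptography
\cite{mr,regev,gpv}.

The problem $\SPP$ of approximating $\eta_\eps$ was first studied by Chung,
Dadush, Liu and Peikert \cite{cdlp}. For inverse polynomial $\eps$, they
adapted the protocol of Goldreich and Goldwasser \cite{gg} and placed the
$(2+o(1))$-approximation in $\AM$ and in $\SZK$, the class of problems with
statistical zero-knowledge proofs. They also placed the
$(1+o(1))$-approximation in $\coAM$. The question they single out as perhaps
the most intriguing is whether $(2+o(1))$-$\SPP$ is $\SZK$-complete. They ask
as well about the complexity of the problem for $\eps\ge1$, where their $\AM$
and $\SZK$ protocols break down.

The first question is tied to the subclass $\NISZK$, in which the prover sends
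a single message after seeing a shared random string. Goldreich, Sahai and
Vadhan \cite{gsv} found complete problems for this class, and it differs from
$\SZK$ relative to an oracle \cite{bchtv,lz}. The first $\NISZK$ proofs for
lattice problems are due to Peikert and Vaikuntanathan \cite{pv}, at
approximation factors $\widetilde O(\sqrt n)$ in dimension $n$. Alamati,
Peikert and Stephens-Davidowitz \cite{aps} then used the reverse Minkowski
theorem \cite{rsdmink} to put $\SPP$ in $\NISZK$ at the factor
$O(\log n\sqrt{\log(1/\eps)})$, for $\eps<1/2$. No constant factor was known to
be attainable without interaction.

We prove that the factor $\sqrt2+o(1)$ is attainable for every
$\eps\ge n^{-O(1)}$, however large. This answers the first question of
\cite{cdlp} in the negative unless $\SZK=\NISZK$, and extends the zero-knowledge
and $\AM$ upper bounds to the range of the second. It also lowers the constant
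$2$ of \cite{cdlp} for interactive proofs.

\subsection{Definitions and the Main Result}\label{sec:main}
Throughout, $\Lambda=B\Z^n$ is a full-rank lattice in $\R^n$ with $n\ge2$, and
$\Lambda^*=B^{-\mathsf T}\Z^n$ is its dual. In computational statements the
basis $B$ is rational. Logarithms are natural, $|x|$ is the Euclidean norm, and
$H$ denotes Shannon entropy in nats. For $s>0$, put
\[
\rho_s(x)=e^{-\pi|x|^2/s^2},\qquad
\theta(s)=\sum_{w\in\Lambda^*}e^{-\pi s^2|w|^2}.
\]
The function $\theta$ is continuous and decreases strictly from $\infty$ to $1$.

\begin{definition}[Smoothing parameter and $\SPP$ \cite{mr,cdlp}]
For $\eps>0$, the \emph{smoothing parameter} $\eta_\eps(\Lambda)$ is the unique
$s>0$ with $\theta(s)=1+\eps$. For $\gamma=\gamma(n)\ge1$ and $\eps=\eps(n)>0$,
an instance of the promise problem $\gamma$-$\SPP_\eps$ is a basis $B$. It is a
YES instance if $\eta_\eps(\Lambda)\le1$ and a NO instance if
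$\eta_\eps(\Lambda)>\gamma$.
\end{definition}

We identify a Boolean circuit $C$ with its output on uniformly random input
bits. An instance of \emph{Entropy Approximation} ($\EA$) is a circuit $C$
together with an integer $k$, and
\begin{equation}\label{eq:ea}
\text{YES:}\quad \frac{H(C)}{\log2}>k+1,\qquad\qquad
\text{NO:}\quad \frac{H(C)}{\log2}<k-1.
\end{equation}
We use the following theorem of \cite{gsv}: a promise problem belongs to
$\NISZK$ if and only if it has a polynomial-time many-one reduction to $\EA$.
We also recall the standard inclusions
$\NISZK\subseteq\SZK\subseteq\AM\cap\coAM$.

\begin{theorem}[Reduction to Entropy Approximation]\label{thm:main}
There is a deterministic algorithm that takes a basis $B$ and rational numbers
$\eps>0$ and $0<\delta\le1$, and outputs an instance $(C,k)$ of $\EA$ such that
\begin{align*}
\eta_\eps(\Lambda)\le1\quad&\Longrightarrow\quad(C,k)\text{ is a YES instance},\\
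\eta_\eps(\Lambda)>(1+\delta)\sqrt2\quad&\Longrightarrow\quad(C,k)\text{ is a NO instance}.
\end{align*}
Its running time is polynomial in the length of the input, $1/\eps$ and
$1/\delta$.
\end{theorem}

Theorem \ref{thm:main} gives the following bound, valid in every range of
$\eps$.

\begin{corollary}\label{cor:niszk}
Let $c\ge1$ be an integer, and let $\eps=\eps(n)>0$ be rational and computable
in time polynomial in $n$. Then $\gamma$-$\SPP_\eps\in\NISZK$ for
\begin{equation}\label{eq:gamma}
\gamma=\bigl(\sqrt2+n^{-c}\bigr)\,
\max\Bigl\{1,\frac{\log(1/\eps)}{c\log n}\Bigr\}^{1/2}.
\end{equation}
In particular, if $\eps\ge n^{-c}$, then $(\sqrt2+n^{-c})$-$\SPP_\eps$ lies in
$\NISZK$, and hence in $\SZK$ and in $\AM$.
\end{corollary}

\begin{corollary}[The completeness question of \cite{cdlp}]\label{cor:complete}
Let $c$ and $\eps\ge n^{-c}$ be as above, and let $\gamma\ge\sqrt2+n^{-c}$. If
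$\gamma$-$\SPP_\eps$ is $\SZK$-hard under polynomial-time many-one reductions,
then $\SZK=\NISZK$. This applies in particular to $\gamma=2+o(1)$.
\end{corollary}

\begin{remark}
For $\eps=2^{-n}$, the number $\eta_\eps(\Lambda)$ agrees up to a constant
factor with $\sqrt n/\lambda_1(\Lambda^*)$, where $\lambda_1$ is the length of a
shortest nonzero vector; see \cite{cdlp}. In that case \eqref{eq:gamma} is
$O(\sqrt{n/\log n})$, which matches the bound of \cite{gg} for the shortest
vector problem.
\end{remark}

The proof compares $\log\theta$ with the entropy of a Gaussian modulo
$\Lambda$. One direction of the comparison is Parseval's identity, as in the
$L^2$ smoothing bounds of Debris-Alazard, Ducas, Resch and Tillich \cite{ddrt}.
The other direction comes from squaring the periodic Gaussian. The formula for
the square is a form of the classical duplication identity for theta functions,
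which was applied to lattice Gaussians in \cite{adrs,rsdineq}. Zheng and Wang
\cite[Theorem 2]{zw} recently proved a two-sided comparison of the same shape
between the Hellinger affinity and the second moment of Gaussian mixtures,
optimized over priors on a compact set. We do not use their theorem.

\section{The Gaussian Kernel}\label{sec:kernel}

We first fix notation for Fourier analysis on the torus $\T=\R^n/\Lambda$.
Integrals over $\T$ are taken against its uniform probability measure. The
characters $x\mapsto e^{2\pi i\langle w,x\rangle}$, $w\in\Lambda^*$, form an
orthonormal basis of $L^2(\T)$.

Let $G_s$ be the Gaussian vector in $\R^n$ with density $s^{-n}\rho_s$. The
density of $G_s\bmod\Lambda$ with respect to the uniform measure on $\T$ is
\begin{equation}\label{eq:kernel}
k_s(x)=\frac{|\det B|}{s^n}\sum_{\lambda\in\Lambda}\rho_s(x+\lambda).
\end{equation}
This function is smooth and strictly positive.

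\begin{lemma}[Normalization and second moment]\label{lem:parseval}
For every $s>0$,
\begin{equation}\label{eq:fourier}
k_s(x)=\sum_{w\in\Lambda^*}e^{-\pi s^2|w|^2}e^{2\pi i\langle w,x\rangle}.
\end{equation}
In particular,
\begin{equation}\label{eq:moments}
\int_\T k_s=1,\qquad \int_\T k_s^2=\theta(\sqrt2\,s).
\end{equation}
\end{lemma}
\begin{proof}
The Fourier coefficient of $k_s$ at $w$ is
$\E e^{-2\pi i\langle w,G_s\rangle}=e^{-\pi s^2|w|^2}$, which gives
\eqref{eq:fourier}. The first identity in \eqref{eq:moments} is the case $w=0$,
and the second is Parseval's identity.
\end{proof}

\begin{lemma}[The square of the kernel]\label{lem:square}
Let $V$ be a random vector of $\Lambda$ with $\Pp(V=v)$ proportional to
$\rho_{2s}(v)$. Then, for every $x\in\T$,
\begin{equation}\label{eq:square}
k_{\sqrt2s}(x)^2=\theta(2s)\,\E\,k_s(x+V/2).
\end{equation}
\end{lemma}
\begin{proof}
The parallelogram law gives, for $a,b\in\R^n$,
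\[
\rho_{\sqrt2s}(a)\,\rho_{\sqrt2s}(b)
=\rho_s\Bigl(\frac{a+b}2\Bigr)\rho_{2s}(a-b).
\]
Take $a=x+\lambda+v$ and $b=x+\lambda$, and sum over $\lambda,v\in\Lambda$. All
terms are positive, so
\[
\Bigl(\sum_{\lambda\in\Lambda}\rho_{\sqrt2s}(x+\lambda)\Bigr)^2
=\sum_{v\in\Lambda}\rho_{2s}(v)\sum_{\lambda\in\Lambda}\rho_s(x+v/2+\lambda).
\]
By \eqref{eq:kernel}, this says that $k_{\sqrt2s}(x)^2=K\,\E\,k_s(x+V/2)$ with a
constant $K$ independent of $x$. Integrating over $\T$ and applying
\eqref{eq:moments} to both sides gives $K=\theta(2s)$.
\end{proof}

\begin{remark}[The shift is never sampled]
The vector $V$ is a discrete Gaussian on $\Lambda$, and no efficient way to
sample it is assumed. It appears only in the analysis. What we need from
\eqref{eq:square} is that the normalized square of $k_{\sqrt2s}$ is an average
of translates of $k_s$.
\end{remark}

\section{The square bound and the entropy certificate}\label{sec:certificate}

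Write
\[
D(s)=\int_\T k_s\log k_s
\]
for the relative entropy of $G_s\bmod\Lambda$ with respect to the uniform
measure.

\begin{lemma}[Square bound]\label{lem:sandwich}
For every lattice and every $s>0$,
\begin{equation}\label{eq:sandwich}
\log\theta(2s)\le D(s)\le\log\theta(\sqrt2\,s).
\end{equation}
\end{lemma}
\begin{proof}
Jensen's inequality for the probability density $k_s$ gives
$D(s)\le\log\int k_s^2$. By \eqref{eq:moments}, this is the upper bound.

For the lower bound, put $q=k_{\sqrt2s}^2/\theta(2s)$. By Lemma
\ref{lem:square}, $q$ is a probability density and an average of translates of
$k_s$. The function $u\mapsto u\log u$ is convex and the uniform measure is
translation invariant, so $\int q\log q\le D(s)$. Jensen's inequality for the
density $q$ now gives
\[
D(s)\ge\int_\T q\log q=-2\int_\T q\log\bigl(q^{-1/2}\bigr)
\ge-2\log\int_\T q^{1/2}.
\]
Since $\int k_{\sqrt2s}=1$, the last integral equals $\theta(2s)^{-1/2}$.
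\end{proof}

To obtain a gap between YES and NO instances, we need $\theta$ to decrease at a
definite rate, also where it is large.

\begin{lemma}[Growth of the Gaussian mass]\label{lem:growth}
For $s>0$ and $0<\delta\le1$,
\begin{equation}\label{eq:growth}
\theta(s)-1\ge\Bigl(1+\frac\delta4\Bigr)\bigl(\theta((1+\delta)s)-1\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $t=(1+\delta)s$ and $a_w=\pi t^2|w|^2$. We have
$1-s^2/t^2=\delta(2+\delta)/(1+\delta)^2\ge3\delta/4$. Since $e^u-1\ge u$,
\begin{equation}\label{eq:difference}
\theta(s)-\theta(t)
=\sum_{w\ne0}e^{-a_w}\bigl(e^{(1-s^2/t^2)a_w}-1\bigr)
\ge\frac{3\delta}4\sum_{w\ne0}a_we^{-a_w}.
\end{equation}
The set $\Lambda^*\setminus\{0\}$ is the disjoint union of the rays
$\{jv:j\ge1\}$ over primitive vectors $v\in\Lambda^*$. On one such ray, with
$a=a_v$, summation by parts and the bound $1-e^{-u}\le u$ give
\[
\sum_{j\ge1}e^{-aj^2}
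=\sum_{j\ge1}j\bigl(e^{-aj^2}-e^{-a(j+1)^2}\bigr)
\le\sum_{j\ge1}aj(2j+1)e^{-aj^2}
\le3\sum_{j\ge1}aj^2e^{-aj^2}.
\]
Summing over the rays yields $\theta(t)-1\le3\sum_{w\ne0}a_we^{-a_w}$. Together
with \eqref{eq:difference}, this gives
$\theta(s)-\theta(t)\ge\frac\delta4(\theta(t)-1)$, which is \eqref{eq:growth}.
\end{proof}

\begin{proposition}[An entropy certificate]\label{prop:gap}
Let $\eps>0$ and $0<\delta\le1$, and put
\begin{equation}\label{eq:g}
g=\frac{\delta\eps}{8(1+\eps)}.
\end{equation}
Then
\begin{align}
\eta_\eps(\Lambda)\le1\quad&\Longrightarrow\quad
D(1/\sqrt2)\le\log(1+\eps),\label{eq:yes}\\
\eta_\eps(\Lambda)>(1+\delta)\sqrt2\quad&\Longrightarrow\quad
D(1/\sqrt2)\ge\log(1+\eps)+g.\label{eq:no}
\end{align}
\end{proposition}
\begin{proof}
At $s=1/\sqrt2$, Lemma \ref{lem:sandwich} reads
\[
\log\theta(\sqrt2)\le D(1/\sqrt2)\le\log\theta(1).
\]
If $\eta_\eps(\Lambda)\le1$, then $\theta(1)\le1+\eps$, and \eqref{eq:yes}
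follows. If $\eta_\eps(\Lambda)>(1+\delta)\sqrt2$, then
$\theta((1+\delta)\sqrt2)>1+\eps$, and Lemma \ref{lem:growth} gives
\[
\theta(\sqrt2)\ge1+\Bigl(1+\frac\delta4\Bigr)\eps=(1+\eps)(1+2g).
\]
Since $2g\le1$, we have $\log(1+2g)\ge g$, and \eqref{eq:no} follows.
\end{proof}

\section{Discretization and proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to express $D(1/\sqrt2)$ through the entropy of a circuit.

\begin{lemma}[A sampling circuit]\label{lem:circuit}
Given $B$ and a rational $\kappa\in(0,1)$, one can compute, in time polynomial
in the length of the input, an integer $m$ and a circuit $C_0$ such that
\begin{equation}\label{eq:circuit}
\bigl|H(C_0)-nm\log2+D(1/\sqrt2)\bigr|\le\kappa.
\end{equation}
\end{lemma}
\begin{proof}
Put $s=1/\sqrt2$. Compute an integer $A\ge1$, of polynomial bit length, that
bounds the operator norms of $B$ and $B^{-1}$, and put $M=(4A)^n$. The random
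point $Y=B^{-1}G_s\bmod\Z^n$ of $[0,1)^n$ has density $f(y)=k_s(By)$, and
$\int f\log f=D(s)$.

\emph{Bounds on the density.} By \eqref{eq:fourier}, the Fourier coefficient of
$f$ at $z\in\Z^n$ is
\[
\exp\Bigl(-\frac\pi2|B^{-\mathsf T}z|^2\Bigr)\le e^{-|z|^2/A^2}.
\]
We have $\sum_{j\in\Z}e^{-j^2/(2A^2)}\le1+\sqrt{2\pi}A\le4A$ and
$|z|e^{-|z|^2/(2A^2)}\le A$. Summing the Fourier series of $f$ and of its
partial derivatives therefore gives
\begin{equation}\label{eq:fbounds}
0<f\le M,\qquad |\partial_if|\le2\pi AM\quad(1\le i\le n).
\end{equation}

\emph{Rounding.} Divide $[0,1)^n$ into $2^{nm}$ half-open cubes of side
$2^{-m}$, and let $Z$ be the index of the cube that contains $Y$. Let $\bar f$
be the function obtained by averaging $f$ over each cube. Then
\[
H(Z)=nm\log2-\int\bar f\log\bar f,
\]
and \eqref{eq:fbounds} gives $|f-\bar f|\le\tau:=2\pi nAM2^{-m}$. On $(0,M]$,
the derivative of $u\log u$ satisfies $|1+\log u|\le M+u^{-1/2}$. Hence, if
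$\tau\le1$,
\[
|f\log f-\bar f\log\bar f|\le M\tau+2\sqrt\tau\le(M+2)\sqrt\tau.
\]
Choose $m$, polynomial in $n$, $\log A$ and $\log(1/\kappa)$, so that
$(M+2)\sqrt\tau\le\kappa/2$. This forces $\tau\le1$, and so
\begin{equation}\label{eq:rounding}
\bigl|H(Z)-nm\log2+D(s)\bigr|\le\kappa/2.
\end{equation}

\emph{Sampling.} The coordinates of $G_s$ are independent centered normal
variables of variance $1/(4\pi)$. For an integer $b\ge1$, numerical inversion of
the normal distribution function takes time polynomial in $b$ and turns $O(b)$
random bits into a dyadic rational. This rational can be coupled with such a
normal variable so that they differ by at most $2^{-b}$, except with
probability $2^{-b}$. Let $\widetilde G$ consist of $n$ independent copies. Let
$C_0$ be the circuit that samples $\widetilde G$ and outputs, by exact rational
arithmetic, the index of the cube containing $B^{-1}\widetilde G\bmod\Z^n$.

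Outside an event of probability $n2^{-b}$, every coordinate of
$B^{-1}(\widetilde G-G_s)$ has absolute value at most $\beta=nA2^{-b}$. In that
case $C_0=Z$, unless some coordinate of $Y$ is within $\beta$ of $2^{-m}\Z$. The
set of such points of $[0,1)^n$ has volume at most $2n2^m\beta$, and $f\le M$.
Therefore
\[
\xi:=\Pp(C_0\ne Z)\le n2^{-b}+2n^2AM2^{m-b}.
\]
Both $C_0$ and $Z$ take at most $2^{nm}$ values, and the binary entropy of $\xi$
is at most $2\sqrt\xi$. Fano's inequality, applied in both directions, gives
\[
|H(C_0)-H(Z)|\le\xi nm+2\sqrt\xi.
\]
This is at most $\kappa/2$ for some $b$ polynomial in $n$, $m$, $\log A$ and
$\log(1/\kappa)$. Combining with \eqref{eq:rounding} proves \eqref{eq:circuit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g$ from \eqref{eq:g}, and apply Lemma \ref{lem:circuit} with
$\kappa=g/8$. Put
\[
h=nm\log2-\log(1+\eps)-g/2.
\]
By Proposition \ref{prop:gap} and \eqref{eq:circuit},
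\begin{align*}
\eta_\eps(\Lambda)\le1\quad&\Longrightarrow\quad H(C_0)\ge h+3g/8,\\
\eta_\eps(\Lambda)>(1+\delta)\sqrt2\quad&\Longrightarrow\quad H(C_0)\le h-3g/8.
\end{align*}
Let $C$ consist of $R=\lceil8/g\rceil$ independent copies of $C_0$, so that
$H(C)=R\,H(C_0)$. Then $H(C)\ge Rh+3$ in the first case and $H(C)\le Rh-3$ in
the second. Compute an integer $k$ with $|k-Rh/\log2|\le1$. Since $3/\log2>4$,
the pair $(C,k)$ satisfies the YES condition of \eqref{eq:ea} in the first case
and the NO condition in the second.

Finally, $R\le1+64(1+1/\eps)/\delta$, so the whole construction runs in the
stated time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:niszk}]
Put $\eps'=\max\{\eps,n^{-c}\}$, $\delta=n^{-c}/2$ and $\gamma_0=\sqrt2+n^{-c}$.
Then $\gamma_0\ge(1+\delta)\sqrt2$, and $1/\eps'$ and $1/\delta$ are
polynomially bounded. Theorem \ref{thm:main} thus reduces
$\gamma_0$-$\SPP_{\eps'}$ to $\EA$ in polynomial time. It suffices to show that
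the identity map reduces $\gamma$-$\SPP_\eps$ to $\gamma_0$-$\SPP_{\eps'}$.

If $\eps\ge n^{-c}$, the two problems coincide. Otherwise we argue as in
\cite[Section 2]{cdlp}. Write $\gamma=t\gamma_0$, so that $t>1$ and
$\eps=(\eps')^{t^2}$. A YES instance satisfies
$\eta_{\eps'}(\Lambda)\le\eta_\eps(\Lambda)\le1$. A NO instance satisfies
\[
(\eps')^{t^2}<\theta(t\gamma_0)-1
=\sum_{w\ne0}\bigl(e^{-\pi\gamma_0^2|w|^2}\bigr)^{t^2}
\le\bigl(\theta(\gamma_0)-1\bigr)^{t^2},
\]
and hence $\eta_{\eps'}(\Lambda)>\gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Increasing $\gamma$ only shrinks the set of NO instances, so
$\gamma$-$\SPP_\eps$ reduces to $\EA$ by Corollary \ref{cor:niszk}. If it is
$\SZK$-hard, then every problem in $\SZK$ reduces to $\EA$. This gives
$\SZK\subseteq\NISZK$, and the reverse inclusion always holds.
\end{proof}

\section{Summary}

The smoothing parameter problem with approximation factor $\sqrt2+o(1)$ belongs
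to $\NISZK$ for all $\eps\ge n^{-O(1)}$, including $\eps\ge1$. Consequently
$(2+o(1))$-$\SPP$ is not $\SZK$-complete unless $\SZK=\NISZK$. We make no claim
that the constant $\sqrt2$ is optimal. The prover is computationally unbounded,
so the efficient-prover results of \cite{pv,aps} at larger factors are not
superseded.

\section*{Statement of AI Usage}
The proofs and the text of this note were produced by an AI system (Claude).
They have not been checked by a human reader.

\end{document}
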